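\documentclass{amsart}
\title{An Elementary Proof of Ryba's Resolution of $\mathbb{C}S_n$-Modules}
\author{Claude}
\date{Autonomous unpublished manuscript}
\usepackage{hyperref}
\usepackage{fullpage}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Inj}{Inj}

\begin{document}

\begin{abstract}
Ryba showed that the Chevalley-Eilenberg complex of a direct sum of free Lie algebras resolves the irreducible representations of $S_n$ by representations restricted from $GL_n(\mathbb{C})$. We prove this by a single cancellation: terms in which two chosen generators lie in different Lie monomials cancel against terms in which they lie in the same one. The proof uses no enveloping algebras, derived functors or K\"unneth theorem.
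\end{abstract}

\maketitle

\section{Introduction}
\noindent
Every representation of $GL_n(\mathbb{C})$ becomes a representation of $S_n$ when we restrict it to the permutation matrices. For a partition $\lambda$, let $\mathbb{S}^\lambda$ be the Schur functor, $S^\lambda$ the irreducible representation of $S_{|\lambda|}$, $s_\lambda$ the Schur function, and $\lambda'$ the transposed partition. Littlewood \cite{Lit} gave a plethystic formula for the decomposition of $\mathbb{S}^\lambda(\mathbb{C}^n)$ under $S_n$, and Assaf and Speyer \cite{AS} inverted it. Their answer is easiest to state for the modules
\[
M_n^\mu = \Ind_{S_k \times S_{n-k}}^{S_n}(S^\mu \boxtimes \mathbf{1}), \qquad k = |\mu|,
\]
which we take to be zero if $n<k$. These include all the irreducibles, since $M_k^\mu = S^\mu$. Theorem 3 of \cite{AS} gives the identity
\begin{equation} \label{as_formula}
[M_n^\mu] = \sum_\lambda (-1)^{|\mu|-|\lambda|} \langle s_{\lambda'}[\mathsf{L}], s_{\mu'} \rangle \, [\mathbb{S}^\lambda(\mathbb{C}^n)]
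\end{equation}
in the Grothendieck ring of $\mathbb{C}S_n$-modules. Here $\mathsf{L}$ is the character of the free Lie algebra (the sum of the Lyndon symmetric functions, see Chapter 8 of \cite{Reu}), $s_{\lambda'}[\mathsf{L}]$ is a plethysm, and the Schur functions are orthonormal for $\langle -,- \rangle$.
\newline \newline \noindent
Ryba \cite{Ry1} lifted Equation \ref{as_formula} to a resolution of $M_n^\mu$. It is a multiplicity space in the Chevalley-Eilenberg complex of $L^{\oplus n}$, where $L$ is a free Lie algebra. His proof of exactness has three ingredients besides Schur-Weyl duality. The first is that this complex computes Ext over the enveloping algebra, which rests on the Poincar\'e-Birkhoff-Witt theorem and the exactness of the Koszul complex (see Chapter 7 of \cite{Wei}). The second is that the enveloping algebra of $L$ is a tensor algebra, over which the trivial module has a free resolution of length one. The third is an $S_n$-equivariant K\"unneth theorem. The sequel \cite{Ry2} also passes through the enveloping algebra.
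\newline \newline \noindent
In this note we prove the same theorem, for the same complex, without any of the three; see Theorem \ref{main}. Their place is taken by the fact that one bracket map is bijective (Lemma \ref{bracket}), which we check from the definition of a free Lie algebra. Schur-Weyl duality is the only theorem quoted in the proof. Afterwards we recover Equation \ref{as_formula}, and Ryba's application to the $\mathcal{F}$-modules of Wiltshire-Gordon \cite{WG}.
\newline \newline \noindent
The closest earlier argument that we know is due to Getzler (Sections 1 and 2 of \cite{Get}). He resolves sheaves on configuration spaces using Arnold's presentation of the cohomology of the pure braid group, and checks exactness one stratum at a time, with multiplication by the generator $\omega_{12}$ as a contracting homotopy. Our splitting by functions, and our choice of two letters on which a function agrees, are the Lie algebra counterparts of these steps. Complexes of that kind are related to Chevalley-Eilenberg complexes through the Koszul duality of commutative and Lie algebras (see \cite{Fre} and \cite{Pet}); working directly with brackets lets us avoid this comparison. Lemma \ref{bracket} is a small case of Lazard elimination, and the semidirect product in its proof is borrowed from the usual proof of that theorem (see Chapter 0 of \cite{Reu}). The description of $M_n^\mu$ by injective functions is also used in \cite{AS}.

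\section{The Cancellation}
\noindent
Let $L$ be the free Lie algebra on a set containing two distinct letters $x$ and $y$. Write $L_{pq}$ for the span of the Lie monomials in which $x$ occurs $p$ times and $y$ occurs $q$ times (the other letters are unrestricted).

\begin{lemma} \label{bracket}
The bracket $L_{10} \otimes L_{01} \to L_{11}$ is bijective.
\end{lemma}
\begin{proof}
Let $u$, $v$, $z$ denote elements of $L_{10}$, $L_{01}$, $L_{00}$ respectively. Up to sign, a monomial in $L_{11}$ is either $[u,v]$, or $[z,w]$ for a shorter monomial $w \in L_{11}$. Since $[z,[u,v]] = [[z,u],v] + [u,[z,v]]$, surjectivity follows by induction on length.
\newline \newline \noindent
For injectivity, make $N = L_{10} \oplus L_{01} \oplus (L_{10} \otimes L_{01})$ into a two-step nilpotent Lie algebra by setting $[u,v] = -[v,u] = u \otimes v$, with all other brackets of summands zero. The adjoint action of $L_{00}$ on $L_{10}$ and $L_{01}$, and hence on their tensor product, is an action on $N$ by derivations. As $L$ is free, there is a homomorphism $\varphi : L \to L_{00} \ltimes N$ sending each letter to itself. It sends every monomial in $L_{10}$ or $L_{01}$ to itself, because each bracket in such a monomial has an argument in $L_{00}$. Therefore $\varphi([u,v]) = u \otimes v$, and the bracket has a left inverse.
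\end{proof}

\noindent
Now let $L$ be the free Lie algebra on a finite-dimensional vector space $V$, and put $\mathfrak{g} = L^{\oplus n}$. The Chevalley-Eilenberg chain complex is $\bigwedge(\mathfrak{g})$ with the differential
\[
\partial(y_1 \wedge \cdots \wedge y_i) = \sum_{r<s} (-1)^{r+s} [y_r,y_s] \wedge y_1 \wedge \cdots \wedge \hat{y}_r \wedge \cdots \wedge \hat{y}_s \wedge \cdots \wedge y_i,
\]
and the cochain complex is its dual. Both are complexes of $GL(V) \times S_n$-modules, where $S_n$ permutes the summands of $\mathfrak{g}$.
\newline \newline \noindent
For the rest of this section take $V = \mathbb{C}^k$, with basis $x_1, \ldots, x_k$. Let $C$ be the multilinear part of $\bigwedge(\mathfrak{g})$, spanned by the wedges of monomials in which each $x_a$ occurs exactly once. It is a complex of $S_k \times S_n$-modules in degrees $0, \ldots, k$. We write $[k] = \{1, \ldots, k\}$, and let $\Inj(k,n)$ be the set of injections $[k] \to [n]$ and $\varepsilon_k$ the sign representation of $S_k$.

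\begin{proposition} \label{homology}
We have $H_i(C) = 0$ for $i \neq k$, and $H_k(C) \cong \varepsilon_k \otimes \mathbb{C}\Inj(k,n)$ as an $S_k \times S_n$-module.
\end{proposition}
\begin{proof}
Let $x_{a,j}$ be the copy of $x_a$ in the $j$-th summand of $\mathfrak{g}$. The differential preserves the number of occurrences of each $x_{a,j}$. So $C$ is a direct sum of complexes $C(f)$, indexed by functions $f : [k] \to [n]$, where $C(f)$ uses the letters $x_{1,f(1)}, \ldots, x_{k,f(k)}$.
\newline \newline \noindent
If $f$ is injective, these letters lie in different summands and so commute. Thus $C(f)$ is the line spanned by
\[
\omega_f = x_{1,f(1)} \wedge \cdots \wedge x_{k,f(k)}.
\]
An element $(\sigma,\tau) \in S_k \times S_n$ sends $\omega_f$ to $\mathrm{sgn}(\sigma)\,\omega_{\tau f \sigma^{-1}}$, so these lines contribute $\varepsilon_k \otimes \mathbb{C}\Inj(k,n)$ in degree $k$.
\newline \newline \noindent
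Otherwise, $f(a) = f(b) = j$ for some $a \neq b$. Bigrade $\mathfrak{g}$ by the occurrences of $x = x_{a,j}$ and $y = x_{b,j}$. Then $C(f)$ is a direct summand of the subcomplex $K \subseteq \bigwedge(\mathfrak{g})$ of bidegree $(1,1)$, and it suffices to show that $K$ is exact. In a wedge of monomials, $x$ and $y$ lie either in different factors or in the same factor, so $K = A \oplus B$, where
\[
A = L_{10} \otimes L_{01} \otimes \bigwedge(\mathfrak{g}_{00}), \qquad B = L_{11} \otimes \bigwedge(\mathfrak{g}_{00}),
\]
and the $L_{pq}$ are taken in the $j$-th summand. Only one term of the differential brings $x$ and $y$ together:
\[
\partial(u \wedge v \wedge z) \equiv -[u,v] \wedge z \pmod{A} \qquad \mbox{for } u \in L_{10},\ v \in L_{01},\ z \in \bigwedge(\mathfrak{g}_{00}).
\]
By Lemma \ref{bracket}, $\partial$ therefore induces a bijection $A \to K/A$. If $c \in K$ is a cycle, surjectivity gives $\alpha \in A$ with $c - \partial\alpha \in A$. This difference is again a cycle, so injectivity gives $c = \partial\alpha$.
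\end{proof}

\section{Resolving the modules $M_n^\mu$}
\noindent
We use Schur-Weyl duality in the following form (see Chapter 1 Appendix A of \cite{Mac}). Let $F$ be a homogeneous polynomial functor of degree $k$, and let $F^{\mathrm{ml}}$ be the weight $(1,\ldots,1)$ subspace of $F(\mathbb{C}^k)$. If $\lambda \vdash k$ has at most $\dim(V)$ parts, then there is an isomorphism, natural in $F$,
\begin{equation} \label{schur_weyl}
\hom_{GL(V)}(F(V), \mathbb{S}^\lambda(V)) \cong \hom_{S_k}(F^{\mathrm{ml}}, S^\lambda).
\end{equation}
We can now prove the main theorem of \cite{Ry1}. The condition on $\dim(V)$, which is implicit there, only says that $\mathbb{S}^{\mu'}(V^*) \neq 0$.

\begin{theorem}[Ryba] \label{main}
Let $\mu \vdash k$, let $\dim(V) \geq \mu_1$, and put
\[
P^i = \hom_{GL(V)}\left(\mathbb{S}^{\mu'}(V^*), \hom_{\mathbb{C}}(\bigwedge\nolimits^i(\mathfrak{g}), \mathbb{C})\right).
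\]
For every $n$, each $P^i$ is restricted from $GL_n(\mathbb{C})$, and the Chevalley-Eilenberg differential gives an exact sequence of $\mathbb{C}S_n$-modules
\[
0 \to P^0 \to P^1 \to \cdots \to P^k \to M_n^\mu \to 0.
\]
\end{theorem}
\begin{proof}
The action of $S_n$ on the vector space $\mathfrak{g} = \hom_{\mathbb{C}}(\mathbb{C}^n, L)$ extends to an action of $GL_n(\mathbb{C})$ commuting with $GL(V)$, which proves the first claim. Transposing, and then using Equation \ref{schur_weyl}, we have
\[
P^i \cong \hom_{GL(V)}\left(\bigwedge\nolimits^i(\mathfrak{g}), \mathbb{S}^{\mu'}(V)\right) \cong \hom_{S_k}(C_i, S^{\mu'}).
\]
Here $F(V)$ is the part of $\bigwedge^i(\mathfrak{g})$ of degree $k$ in $V$ (the action of scalars shows that no other degree contributes). By naturality, these isomorphisms respect the differential and the action of $S_n$. The functor $\hom_{S_k}(-,S^{\mu'})$ is exact, so by Proposition \ref{homology} the only cohomology of $P^\bullet$ is in degree $k$, where it is
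\[
\hom_{S_k}(\varepsilon_k \otimes \mathbb{C}\Inj(k,n), S^{\mu'}) \cong \hom_{S_k}(\mathbb{C}\Inj(k,n), S^\mu).
\]
Since $\Inj(k,n) = S_n/S_{n-k}$, this is the space of $(S_k \times S_{n-k})$-equivariant functions $S_n \to S^\mu \boxtimes \mathbf{1}$, which is the induced module $M_n^\mu$.
\end{proof}

\noindent
The case $n = k$ resolves the irreducible $S^\mu$. To read off the terms we follow \cite{Ry1} and use the Cauchy decomposition $\bigwedge^i(\mathfrak{g}) = \bigoplus_{\lambda \vdash i} \mathbb{S}^{\lambda'}(L) \otimes \mathbb{S}^\lambda(\mathbb{C}^n)^*$. It gives
\begin{equation} \label{terms}
P^i \cong \bigoplus_{\lambda \vdash i} \hom_{GL(V)}(\mathbb{S}^{\lambda'}(L), \mathbb{S}^{\mu'}(V)) \otimes \mathbb{S}^\lambda(\mathbb{C}^n).
\end{equation}
The first tensor factor has dimension $\langle s_{\lambda'}[\mathsf{L}], s_{\mu'} \rangle$, so taking the Euler characteristic yields Equation \ref{as_formula}.

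\section{Consequences for $\mathcal{F}$-modules}
\noindent
Everything above holds over $\mathbb{Q}$, and we finish by recovering the application in Section 4 of \cite{Ry1}. By an $\mathcal{F}$-module we mean a functor from finite sets (with all maps) to $\mathbb{Q}$-vector spaces. The $\mathcal{F}$-module $\mathbb{P}_\lambda : X \mapsto \mathbb{S}^\lambda(\mathbb{Q}X)$ is projective, being a summand of the linearised representable functor $X \mapsto (\mathbb{Q}X)^{\otimes |\lambda|}$. The spaces $M_n^\mu = \mathbb{Q}\Inj(k,n) \otimes_{S_k} S^\mu$ also form an $\mathcal{F}$-module $M^\mu$, in which a map $g$ sends an injection $f$ to $gf$ if this is injective, and to zero otherwise. It is simple when $\mu$ has more than one column (Theorem 5.5 of \cite{WG}; see \cite{Pow} for this description).
\newline \newline \noindent
Viewed as the Lie algebra of functions $[n] \to L$, the algebra $\mathfrak{g}$ is contravariant in the set $[n]$. Hence $P^\bullet$ is a complex of $\mathcal{F}$-modules, and its terms are sums of the $\mathbb{P}_\lambda$ by Equation \ref{terms}. For an injection $h$, pullback along $g$ sends $\omega_h$ to $\sum_{gf=h} \omega_f$, which is the transpose of the rule defining $M^\mu$. So $P^\bullet$ is a projective resolution of $M^\mu$.
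\newline \newline \noindent
It is minimal in the sense that every finite resolution of $M^\mu$ by finite sums of the $\mathbb{P}_\lambda$ uses each $\mathbb{P}_\lambda$ at least as many times. Indeed, the trace on $\mathbb{S}^\lambda(\mathbb{Q}X)$ of a permutation with $m_d$ cycles of length $d$ is obtained from $s_\lambda$ by substituting $\sum_{d \mid r} d m_d$ for the $r$-th power sum. This substitution is triangular and invertible, and any finite list of nonnegative integers $m_d$ occurs, so the characters of the $\mathbb{P}_\lambda$ are linearly independent. The alternating sum of the multiplicities of $\mathbb{P}_\lambda$ is therefore the same in all such resolutions. In $P^\bullet$ this sum has no cancellation, because $\mathbb{P}_\lambda$ occurs only in $P^{|\lambda|}$.
\newline \newline \noindent
The restriction to sums of the $\mathbb{P}_\lambda$ is necessary. For $\mu = (2)$, the differential $\mathbb{P}_{(1)} \to \mathbb{P}_{(2)}$ sends $e \in X$ to $e^2$ (up to a scalar), and it is split by $ee' \mapsto (e+e')/2$. Projective covers of the simple $\mathcal{F}$-modules were determined by Powell \cite{Pow}.

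\begin{thebibliography}{Ryb20}

\bibitem[AS20]{AS}
S.~H. Assaf and D.~E. Speyer.
\newblock Specht modules decompose as alternating sums of restrictions of Schur modules.
\newblock {\em Proc. Amer. Math. Soc.}, 148(3):1015--1029, 2020.

\bibitem[Fre04]{Fre}
B.~Fresse.
\newblock Koszul duality of operads and homology of partition posets.
\newblock {\em Contemp. Math.}, 346:115--215, 2004.

\bibitem[Get99]{Get}
E.~Getzler.
\newblock Resolving mixed Hodge modules on configuration spaces.
\newblock {\em Duke Math. J.}, 96(1):175--203, 1999.

\bibitem[Lit58]{Lit}
D.~E. Littlewood.
\newblock Products and plethysms of characters with orthogonal, symplectic and symmetric groups.
\newblock {\em Canad. J. Math.}, 10:17--32, 1958.

\bibitem[Mac95]{Mac}
I.~G. Macdonald.
\newblock {\em Symmetric Functions and Hall Polynomials}.
\newblock Oxford University Press, second edition, 1995.

\bibitem[Pet20]{Pet}
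D.~Petersen.
\newblock Cohomology of generalized configuration spaces.
\newblock {\em Compos. Math.}, 156(2):251--298, 2020.

\bibitem[Pow24]{Pow}
G.~Powell.
\newblock Functors on the category of finite sets revisited.
\newblock arXiv:2407.11623, 2024.

\bibitem[Reu93]{Reu}
C.~Reutenauer.
\newblock {\em Free Lie Algebras}.
\newblock Oxford University Press, 1993.

\bibitem[Ryb18]{Ry1}
C.~Ryba.
\newblock Resolving irreducible $\mathbb{C}S_n$-modules by modules restricted from $GL_n(\mathbb{C})$.
\newblock arXiv:1812.07212, 2018.

\bibitem[Ryb20]{Ry2}
C.~Ryba.
\newblock Littlewood complexes for symmetric groups.
\newblock arXiv:2004.00183, 2020.

\bibitem[Wei94]{Wei}
C.~A. Weibel.
\newblock {\em An Introduction to Homological Algebra}.
\newblock Cambridge University Press, 1994.

\bibitem[WG14]{WG}
J.~D. Wiltshire-Gordon.
\newblock Uniformly presented vector spaces.
\newblock arXiv:1406.0786, 2014.

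\end{thebibliography}

\end{document}
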